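# A short proof of stable Big Bang formation for the Einstein–stiff fluid system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Rodnianski–Speck theorem that the FLRW Big Bang on $\mathbb T^3$ is nonlinearly stable for the Einstein–stiff fluid system. We allow vorticity and recover all the estimates of that theorem, including those at top order. The proof uses one energy inequality and one bootstrap assumption. It also lowers the required regularity from $N\ge8$ to $N\ge4$. For data of size $\delta$, it improves the top-order growth from $t^{-c\delta^{1/4}}$ to $(1+|\log t|)\,t^{-C\delta}$.

## 1. Introduction

### 1.1 The theorem

The Einstein–stiff fluid equations for a Lorentzian metric $\mathbf g$, a pressure $p>0$ and a future-directed four-velocity $\mathbf u$ are
$$\mathbf{Ric}-\tfrac12\mathbf R\,\mathbf g=2p\,\mathbf u^\flat\otimes\mathbf u^\flat+p\,\mathbf g,\qquad \mathbf g(\mathbf u,\mathbf u)=-1 .$$
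The FLRW solution on $(0,\infty)\times\mathbb T^3$ is $\mathbf g=-dt^2+t^{2/3}dx^2$, $p=\frac13t^{-2}$, $\mathbf u=\partial_t$. We use constant mean curvature (CMC) time and transported spatial coordinates:
$$\mathbf g=-n^2dt^2+g_{ij}\,dx^idx^j,\qquad k:=-\tfrac1{2n}g^{-1}\partial_tg,\qquad \operatorname{tr}k=-1/t.\tag{1}$$
Let $\mathbf N=n^{-1}\partial_t$, let $u$ be the part of $\mathbf u$ tangent to the slices $\Sigma_t$, and set
$$G=t^{-2/3}g,\qquad K=tk,\qquad \upsilon=t^{-1}\sqrt{\det g},\qquad \rho=t^{2/3},\qquad \tau=-\log t .$$
The symbol $\partial$ denotes spatial coordinate derivatives. Sobolev norms are taken componentwise on the flat torus. Unless stated otherwise, constants $C$ depend only on $N$. We write
$$f=O_m(t^b)\quad\text{if}\quad \|f(t)\|_{H^m}\le C\delta\,(1+\tau)\,e^{C\delta\tau}\,t^b .\tag{2}$$

**Theorem.** *For each integer $N\ge4$ there is $\delta_0>0$ with the following property. Let $(\mathring g,\mathring k,\mathring p,\mathring u)$ be data on $\mathbb T^3$ that satisfy the constraint equations, $\operatorname{tr}\mathring k=-1$, and*
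$$\|\mathring g-\mathrm{Id}\|_{H^{N+1}}+\|\mathring k+\tfrac13\mathrm{Id}\|_{H^N}+\|\mathring p-\tfrac13\|_{H^N}+\|\mathring u\|_{H^N}\le\delta\le\delta_0.\tag{3}$$

**(a) Existence.** *The past of the initial slice in the maximal globally hyperbolic development is a classical solution of the form (1) on $(0,1]\times\mathbb T^3$. Every $\Sigma_t$ is a Cauchy hypersurface, and*
$$G^{\pm1}-\mathrm{Id},\quad \rho\,\partial G,\quad K+\tfrac13\mathrm{Id},\quad t^2p-\tfrac13,\quad t^{1/3}u\quad\text{are }O_N(1),$$
$$n-1=O_{N-j}(\rho^j)\ \ (-2\le j\le2),\qquad u=O_{N-1}(t^{1/3}),\qquad \mathbf g(\mathbf u,\mathbf N)+1=O_{N-1}(\rho^2).$$

**(b) Convergence.** *There are fields $K_*,P_*,\upsilon_*,M_*$ on $\mathbb T^3$, within $C\delta$ in $H^{N-1}$ of $-\frac13\mathrm{Id},\frac13,1,\mathrm{Id}$ respectively, such that for $j=1,2$*
$$K-K_*,\quad t^2p-P_*,\quad \upsilon-\upsilon_*,\quad g\exp(2\log t\,K_*)-M_*\quad\text{are }O_{N-j}(\rho^j).$$
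*They satisfy $\operatorname{tr}K_*=-1$ and $2P_*+\operatorname{tr}K_*^2=1$.*

**(c) Curvature.** *Let $\mathbf W$ be the Weyl tensor and let*
$$\mathcal F_*=2(\operatorname{tr}K_*^2)^2+4\operatorname{tr}K_*^2+8\operatorname{tr}K_*^3+2\operatorname{tr}K_*^4 .$$
*Up to pointwise errors of size $C\delta(1+\tau)e^{C\delta\tau}t^{4/3}$,*
$$t|k|_g\simeq(\operatorname{tr}K_*^2)^{1/2},\qquad t^2|\mathrm{Riem}(g)|_g\simeq0,\qquad t^4|\mathbf{Ric}|^2\simeq4P_*^2,$$
$$t^4|\mathbf{Riem}|^2\simeq\mathcal F_*,\qquad t^4|\mathbf{Riem}-\mathbf W|^2\simeq\tfrac{20}3P_*^2,\qquad t^4|\mathbf W|^2\simeq\mathcal F_*-\tfrac{20}3P_*^2 .$$
*Both $\mathcal F_*$ and $\frac{20}3P_*^2$ are within $C\delta$ of $\frac{20}{27}$. In particular, the curvature blows up and there is no $C^2$ extension across $t=0$.*

**(d) Causal structure.** *The spatial projection of a past-directed causal curve from $\Sigma_t$ has Euclidean length at most $(\frac32+C\delta)t^{2/3-C\delta}$. Points of $\Sigma_t$ more than twice this distance apart therefore have disjoint pasts. A past-directed causal geodesic from $\Sigma_1$, with affine parameter $s$, reaches $t=0$ within affine length $(1+C\delta)\,|ds/dt|_{t=1}$.*

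This contains the main theorem of Rodnianski and Speck [RS2, Theorem 15.1], which is the case $N\ge8$, $\delta=\epsilon^2$ with weaker bounds. Indeed, $H^{m+2}\subset C^m$, and for small $\epsilon$
$$C\epsilon^2(1+\tau)e^{C\epsilon^2\tau}\le\epsilon\, t^{-2C\epsilon}.$$
Thus (a) bounds their top-order norm and their low-order "potential" norm, and (b) bounds their "kinetic" norm. Their remaining conclusions appear directly in (a)–(d). As in [RS2], the hypothesis $\operatorname{tr}\mathring k=-1$ can be removed by a preliminary local argument, which we include in Section 7.

### 1.2 Previous work

The proof in [RS2] rests on an approximate monotonicity of the energy, also studied at the linear level in [RS1]. The nonlinear argument there uses:

- three bootstrap norms and two ways of measuring tensors;
- low-order estimates that must be proved in a particular order;
- a term-by-term division of the commuted errors into "borderline" and "junk";
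- two coupled hierarchies of integral inequalities, solved by induction on the number of derivatives.

Related energy hierarchies handle scalar fields on spherical [S] and hyperbolic [FU] slices.

Fournodavlos, Rodnianski and Speck [FRS] found a more robust method, based on a Fermi–Walker frame, which covers all subcritical Kasner backgrounds. It was developed further in [OPR]. It lets the high norms grow like a large power of $1/t$ and compensates by interpolation with very many derivatives. It therefore does not give the regularity threshold or the top-order bounds of [RS2]. Moreover, its matter is a scalar field; [FRS] lists the stiff fluid as a likely extension.

The Fuchsian proofs of Beyer, Oliynyk and Zheng [BO, BOZ] use the scalar field as a time function, which has no counterpart when there is vorticity. See [FG] for a recent localized result. To my knowledge, [RS2] has remained the only proof of the theorem at full strength.

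### 1.3 What is new

The new ingredient is a choice of unknowns that removes the hierarchies. We use an expansion-normalized orthonormal frame $X_a$, together with the frame coefficients of the *flat coordinate connection*. The frame and the lapse gradient are included among the unknowns. This has two effects.

1. Every nonlinear error is bounded by the same Moser estimate, with no powers of $t$ to track. One energy inequality closes at order $N$, and it controls $N+1$ derivatives of the metric in transported coordinates (Section 3).
2. Decay follows from a single rule: applying $X_a$ costs one derivative and gains a factor $t^{2/3}$. No interpolation is needed, and no separate low-order evolution estimates are needed for the connection or the velocity (Section 4).

We also avoid any well-posedness theory in the gauge (1). The constraints can be solved algebraically for the fluid, and this reduces the problem to smooth data (Section 5).

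Several ideas are borrowed. The favourable sign of the lapse term and the use of the momentum constraint in the energy estimate are from [RS1, RS2]; both are rederived below. The Fermi–Walker frame is from [FRS]. Expansion normalization is standard in cosmology [UEWE], and the fluid variable $\sqrt{2p}\,\mathbf u$ is classical [L].

### 1.4 Standard results used

Besides linear elliptic theory and the implicit function theorem, we use the following.

**Moser's inequalities** [T, Ch. 13]. For $m\ge1$ and $|\alpha|\le m$,
$$\begin{aligned}\|bf\|_{H^m}&\le C_m\big(\|b\|_\infty\|f\|_{H^m}+\|b\|_{H^m}\|f\|_\infty\big),\\ \|[\partial^\alpha,b]\partial f\|_{L^2}&\le C_m\big(\|\partial b\|_\infty\|f\|_{H^m}+\|\partial b\|_{H^{m-1}}\|\partial f\|_\infty\big),\\ \|A(f)-A(0)\|_{H^m}&\le C_{m,A}\|f\|_{H^m}.\end{aligned}\tag{4}$$
In the last line, $f$ takes values in a fixed closed ball about $0$ on which $A$ is smooth.

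**Friedrichs' lemma.** For a standard mollifier $J$, uniformly in its scale, $\|[b,J]\partial f\|_{L^2}\le C\|\partial b\|_\infty\|f\|_{L^2}$.

**The classical Cauchy theorem** [CB, CBG]. Data of the regularity in (3), with $\mathring p>0$, have a maximal globally hyperbolic development. It is smooth if the data are smooth, and every globally hyperbolic past development of the data embeds in it. For uniqueness in Sobolev classes, see also [Ch, P]. For non-smooth CMC data we use this theorem only to identify the solution that we construct.

## 2. The equations

### 2.1 Normalized variables

Put $V=\sqrt{2p}\,\mathbf u$. The stress tensor is $V^\flat\otimes V^\flat-\frac12\mathbf g(V,V)\mathbf g$, and its divergence is $(\operatorname{div}V)V^\flat+\iota_VdV^\flat$. Contracting with $V$ shows that the two terms vanish separately. So the equations are
$$\mathbf{Ric}=V^\flat\otimes V^\flat,\qquad \operatorname{div}V=0,\qquad \iota_VdV^\flat=0.\tag{5}$$
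A scalar field with timelike gradient is the case in which $V^\flat$ is exact.

Throughout Sections 2–4 we consider a smooth solution of the form (1), for $0\le\tau<\tau_*$. A prime denotes $\partial_\tau=-t\partial_t$. Set
$$h=t^{-2}g,\qquad \kappa=-tk,\qquad \nu=n-1,\qquad V^\flat=n\psi\,d\tau+v,\qquad w=v/\psi,$$
where $v$ is a spatial one-form. Then $\mathbf g=t^2(-n^2d\tau^2+h)$ and $\operatorname{tr}\kappa=1$. From now on, spatial norms, index raising, $\nabla$, $\Delta$, $\operatorname{div}$, $\mathrm{Ric}$ and $R$ refer to $h$. The definitions give
$$h'=2h(\mathrm{Id}-n\kappa),\qquad \upsilon'=-\nu\upsilon,\qquad 2t^2p=\psi^2-|v|^2.\tag{6}$$

The ADM evolution equation, with one index raised by $g$, is
$$\partial_tk=-\nabla_g^2n+n\big(\mathrm{Ric}(g)+(\operatorname{tr}k)k-\mathbf{Ric}|_{\Sigma_t}\big).$$
Since $V=t^{-2}(-\psi n^{-1}\partial_\tau+v^\sharp)$, the equation $\operatorname{div}V=0$ reads $(\upsilon\psi)'=\upsilon\operatorname{div}(nv)$. These two equations and the spatial part of $\iota_VdV^\flat=0$ become
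$$\begin{aligned}\kappa'&=\nu\kappa-\nabla^2n+n(\mathrm{Ric}-v\otimes v),\\ \psi'&=\nu\psi+\operatorname{div}(nv),\\ v'&=d(n\psi)+n\,\iota_wdv.\end{aligned}\tag{7}$$
The Gauss and Codazzi constraints are
$$R+1-|\kappa|^2=\psi^2+|v|^2,\qquad -\operatorname{div}\kappa=\psi v.\tag{8}$$
The trace of the first equation in (7), combined with (8), gives the lapse equation
$$\Delta n=\nu+n(R-|v|^2)=nq-1,\qquad q:=|\kappa|^2+\psi^2.\tag{9}$$
For FLRW, $n=1$, $\kappa=\frac13\mathrm{Id}$, $v=0$ and $\psi=\mu:=\sqrt{2/3}$.

### 2.2 The frame

Let $B=n\kappa-\frac13\mathrm{Id}$. Define vector fields $X_a=X_a^i\partial_i$, with coefficient matrix $X=(X^i_a)$, by
$$X_a'=(B-\tfrac23\mathrm{Id})X_a,\qquad X|_{\tau=0}=\mathring g^{-1/2}.\tag{10}$$
By (6), they remain $h$-orthonormal. Indices $a,b,c,d$ refer to this frame, and repeated indices are summed. Define $D_{abc}$ by
$$X_a(X_b^i)=D_{abc}X_c^i,\qquad\text{that is,}\qquad D_a=X_a(X)\,X^{-1}.$$
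Differentiating in $\tau$ gives
$$D_a'=-\tfrac23D_a+X_a(B)+B_{ab}D_b+[B,D_a].\tag{11}$$

Write $*$ for constant-coefficient bilinear expressions in frame components. The flat derivative $\partial T$ of a tensor has frame components $X(T)+D*T$. In particular, $\partial h$ has components $-2D_{a(bc)}$, where parentheses denote symmetrization. The Christoffel symbols are linear in $\partial h$, so $\nabla T$ also has components $X(T)+D*T$. The coordinate formula
$$\mathrm{Ric}_{ij}=\tfrac12h^{lm}\big(\partial_l\partial_ih_{mj}+\partial_l\partial_jh_{mi}-\partial_l\partial_mh_{ij}-\partial_i\partial_jh_{lm}\big)+\partial h*\partial h$$
therefore becomes
$$\mathrm{Ric}_{bc}=X_aD_{a(bc)}+X_{(b}\Gamma_{c)}+D*D,\qquad \Gamma_c:=D_{caa}-2D_{a(ac)}.\tag{12}$$

### 2.3 The system

Our unknown is $U=(Y,D,S,\phi,v,\nu,\lambda)$, where $v$ stands for $(v_a)$ and
$$Y=X-\rho\,\mathrm{Id},\qquad S_{ab}=\kappa_{ab}-\tfrac13\delta_{ab},\qquad \phi=\psi-\mu,\qquad \lambda_a=X_a\log n .$$
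It vanishes for FLRW. The matrix $S$ is symmetric and trace-free. Put $Z_a=nX_a$ and $\Lambda=\Gamma-\lambda$. Let $Q$ denote any smooth function of $U$ alone, involving no derivatives, that vanishes to second order at $U=0$.

Since $B$ commutes with $\kappa$, we have $(\kappa_{ab})'=(\kappa')_{ab}$. Also $(v_a)'=(v')_a-\frac23v_a+B_{ab}v_b$. Hence (7) and (10)–(12) give
$$\begin{aligned}Y'&=-\tfrac23Y+\rho B+Q,\\ D_{abc}'&=-\tfrac23D_{abc}+Z_aS_{bc}+\tfrac13\lambda_a\delta_{bc}+Q,\\ S_{bc}'&=Z_aD_{a(bc)}+Z_{(b}\Lambda_{c)}+\tfrac13\nu\,\delta_{bc}+Q,\\ \phi'&=Z_av_a+\mu\nu+Q,\\ v_a'&=-\tfrac23v_a+Z_a\phi+\mu\lambda_a+w_b(Z_bv_a-Z_av_b)+Q.\end{aligned}\tag{13}$$
Note that $q=1+2\mu\phi+\phi^2+|S|^2$. The definition of $\lambda$, the lapse equation and the momentum constraint therefore give
$$Z_a\nu=\lambda_a+Q,\qquad Z_a\lambda_a=\nu+2\mu\phi+Q,\qquad Z_bS_{bc}=-\mu v_c+Q.\tag{14}$$

## 3. The energy inequality

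For a multi-index $\alpha$, write $\dot f=\partial^\alpha f$. With a constant $\theta>0$ fixed below, set
$$E_m=\sum_{|\alpha|\le m}\int_{\mathbb T^3}\Big(\dot\phi^2+|\dot v|^2-2\dot\phi\,w\cdot\dot v+\theta\big(|\dot D|^2+|\dot S|^2\big)+|\dot Y|^2\Big)dx,$$
where $|\cdot|^2$ is the sum of the squared components. If $|w|\le\frac12$, then $E_m$ is comparable to $\|(Y,D,S,\phi,v)\|_{H^m}^2$.

**Lemma 1.** *There are absolute constants $\theta,\eta_0>0$ such that, if $\|U\|_{C^1}\le\eta\le\eta_0$, then for every $m\ge1$*
$$E_m'\le C_m(\eta+\rho)\|U\|_{H^m}^2,\qquad \|U\|_{H^m}^2\le C_mE_m+C_m\eta\|U\|_{H^m}^2.\tag{15}$$

*Proof.* Choose $\eta_0$ so that $n,\psi\ge\frac12$ and $|w|\le\frac12$. Write $\approx$ for equality up to $C_m\eta\|U\|_{H^m}^2$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ norm and inner product.

The coefficients $Z_a^i=n(\rho\delta_a^i+Y_a^i)$ and $w_bZ^i_a$ are smooth functions of $U$ and of $\rho\in[0,1]$. This has two consequences.

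- By (4), $\dot U$ satisfies (13) and (14) with the same coefficients $Z$ and $w$, and with each $Q$ replaced by a term of $L^2$ norm at most $C_m\eta\|U\|_{H^m}$.
- The spatial gradients of the coefficients are at most $C\eta$. So if $f$ is a product of two components of $\dot U$, integration by parts gives $\int Z_af\approx0$ and $\int w_bZ_af\approx0$.

*Lapse.* Pair the second equation of (14) with $\dot\nu$, integrate by parts, and use the first equation. This gives
$$2\mu\langle\dot\phi,\dot\nu\rangle\approx-\|\dot\nu\|^2-\|\dot\lambda\|^2.\tag{16}$$
By Cauchy–Schwarz, the second inequality in (15) follows.

*Fluid.* Differentiate $\dot\phi^2+|\dot v|^2-2\dot\phi\,w\cdot\dot v$ using (13). Since $w_aw_b(Z_b\dot v_a-Z_a\dot v_b)=0$, the terms containing derivatives of $\dot U$ add up to
$$2Z_a(\dot\phi\,\dot v_a)+w_bZ_b\big(|\dot v|^2-\dot\phi^2\big)-2w_bZ_a(\dot v_a\dot v_b).$$
The integral of this expression is $\approx0$. The other terms containing $w$ or $w'$ are errors too, because $|w|+|w'|\le C\eta$ by (13). Using (16) and $\mu^2=\frac23$, we obtain
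$$\begin{aligned}\frac d{d\tau}\int\big(\dot\phi^2+|\dot v|^2-2\dot\phi\,w\cdot\dot v\big)&\approx2\mu\langle\dot\phi,\dot\nu\rangle+2\mu\langle\dot v,\dot\lambda\rangle-\tfrac43\|\dot v\|^2\\&\approx-\|\dot\nu\|^2-\|\dot\lambda-\mu\dot v\|^2-\tfrac23\|\dot v\|^2.\end{aligned}\tag{17}$$

*Metric.* Differentiate $|\dot D|^2+|\dot S|^2$. The terms $Z_a\dot S$ and $Z_a\dot D$ combine into $2Z_a(\dot D_{abc}\dot S_{bc})$. The term $\dot\nu\delta_{bc}$ drops out because $\dot S$ is trace-free. For the term containing $\Lambda$, integrate by parts and use the last equation of (14). The result is
$$\frac d{d\tau}\big(\|\dot D\|^2+\|\dot S\|^2\big)\approx-\tfrac43\|\dot D\|^2+\tfrac23\langle\dot D_{abb},\dot\lambda_a\rangle+2\mu\langle\dot\Lambda,\dot v\rangle.\tag{18}$$
Now $\Lambda$ is a fixed linear function of $D$ and $\lambda$. By Young's inequality, the right side of (18) is at most
$$C_0\big(\|\dot\lambda-\mu\dot v\|^2+\tfrac23\|\dot v\|^2\big)$$
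for an absolute constant $C_0$. Take $\theta=1/C_0$. Then the right side of (17), plus $\theta$ times that of (18), is nonpositive.

*Frame.* The first equation of (13) gives $\frac d{d\tau}\|\dot Y\|^2\le C_m(\eta+\rho)\|U\|_{H^m}^2$.

Summing over $|\alpha|\le m$ proves the first inequality in (15). ∎

## 4. Decay and the bootstrap

Assume (3). At $\tau=0$, equation (9) reads $(\Delta-q)\nu=q-1$. The operator $\Delta-q:H^{N+2}\to H^N$ is within $C\delta$ of the isomorphism $\partial_i\partial_i-1$. Hence $\|\nu(0)\|_{H^{N+2}}\le C\delta$, and so
$$\|U(0)\|_{H^N}\le C\delta.\tag{19}$$

**Lemma 2.** *There are $\eta_1>0$ and $C_1\ge1$, depending only on $N$, such that the following holds. If $\delta\le\eta\le\eta_1$ and $\|U\|_{C^1}\le\eta$ on $[0,\tau_1]$, then $\|U\|_{C^1}\le C_1\delta$ on $[0,\tau_1]$.*

*Proof.* In this proof we use the notation (2) with $e^{C\eta\tau}$ in place of $e^{C\delta\tau}$. Constants do not depend on $\eta$ or $\tau_1$. We take $\eta_1$ so small that each of the finitely many exponents $C\eta$ below is at most $\frac13$.

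*Step 1: slow growth at top order.* For small $\eta_1$, (15) gives $\|U\|^2_{H^N}\le CE_N$ and $E_N'\le C(\eta+\rho)E_N$. Since $\rho=e^{-2\tau/3}$ is integrable, Grönwall's inequality and (19) give
$$\|U\|_{H^N}\le C\delta e^{C\eta\tau}.\tag{20}$$

Let $F=\rho^{-1}X$. Then $F'=BF$ and $(F^{-1})'=-F^{-1}B$. In operator norm, this implies
$$|F^{\pm1}|\le(1+C\delta)e^{C\eta\tau}.\tag{21}$$
By (4), (20) and (21),
$$\tfrac d{d\tau}\|F^{\pm1}-\mathrm{Id}\|_{H^N}\le C\eta\|F^{\pm1}-\mathrm{Id}\|_{H^N}+C\delta e^{C\eta\tau}.$$
Therefore
$$F^{\pm1}-\mathrm{Id}=O_N(1).\tag{22}$$

*Step 2: trading derivatives for decay.* Let $2\le m\le N$. The space $H^m$ is an algebra and $\delta(1+\tau)\le e^{\eta\tau}$, so $O_m(\rho^i)\,O_m(\rho^j)=O_m(\rho^{i+j})$. By (4), (20) and (22), these classes are also preserved under multiplication by $F^{\pm1}$ and by smooth functions of $U$. Since $X_a=\rho F_a^i\partial_i$, we get the rule
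$$f=O_m(\rho^j)\ \Longrightarrow\ X_af=O_{m-1}(\rho^{j+1})\qquad(3\le m\le N).\tag{23}$$

Apply it to the following identities, the last of which is the momentum constraint:
$$D_a=X_a(F-\mathrm{Id})\,F^{-1},\qquad \lambda_a=n^{-1}X_a\nu,\qquad v_c=-\psi^{-1}(X_bS_{bc}+D*S).$$
We find that the array $\Omega=(D,\lambda,v)$, which is $O_N(1)$ by (20), also satisfies
$$\Omega=O_{N-1}(\rho).\tag{24}$$

Call $f$ **negligible** if both $f=O_{N-1}(\rho)$ and $f=O_{N-2}(\rho^2)$. By (23) and (24), $X_a\Omega$ and $\Omega*\Omega$ are negligible. Each of $\mathrm{Ric}$, $\nabla^2n$, $\operatorname{div}(nv)$ and $v\otimes v$ is a sum of such terms, with coefficients smooth in $U$. The first equality in (9) then shows that $\nu$ is negligible, and (7) does the same for $S'$ and $\phi'$. Thus
$$\mathrm{Ric},\quad \nu,\quad S',\quad \phi'\quad\text{are negligible.}\tag{25}$$

*Step 3: integration.* Integrating (25) gives $\|(S,\phi)\|_{H^{N-1}}\le C\delta$. The other components of $U$ are $\Omega$, $\nu$ and $Y=\rho(F-\mathrm{Id})$, and all of them are $O_{N-1}(\rho)$. So $\|U\|_{H^{N-1}}\le C\delta$. Finally, $H^{N-1}\subset C^1$ because $N\ge4$. ∎

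Enlarge $C_1$ so that (19) gives $\|U(0)\|_{C^1}\le C_1\delta$, and take $\eta=2C_1\delta$. By continuity, $\|U\|_{C^1}\le C_1\delta$ on all of $[0,\tau_*)$. Consequently **(20)–(25) hold on $[0,\tau_*)$, with $O_m$ as defined in (2).**

**The extra derivatives of the metric and lapse.** The definitions of $D$ and $\lambda$ give
$$\rho\,\partial_iF=(F^{-1})_i^aD_aF=O_N(1),\qquad \rho\,\partial_in=n(F^{-1})^a_i\lambda_a=O_N(1).\tag{26}$$
For the second derivatives of $n$ we use the following elliptic estimate, valid for $m\ge3$:
$$\|\partial^2n\|_{H^m}\le C_m\|h\|_\infty\big(\|h^{ij}\partial_i\partial_jn\|_{H^m}+\|h^{-1}\|_{H^m}\|\partial n\|_{H^m}\big).\tag{27}$$
To prove it, integrate by parts twice to get
$$\int h^{ij}\,\partial_i\partial_lf\,\partial_j\partial_lf\le\int(h^{ij}\partial_i\partial_jf)\,\partial_l\partial_lf+C\|\partial h^{-1}\|_\infty\|\partial f\|_{L^2}\|\partial^2f\|_{L^2}.$$
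Then take $f=\partial^\alpha n$ and bound the commutator by (4).

By (9), $h^{ij}\partial_i\partial_jn=nq-1+nD*\lambda$ is a smooth function of $U$ that vanishes at $0$. Also $h^{-1}=\rho^2F^TF$. So (26) and (27) give
$$\rho^2\partial^2n=O_N(1).\tag{28}$$

## 5. Existence

### 5.1 Smooth data

*Local existence.* Take smooth data with $p>0$ and $\operatorname{tr}k=-1/t_0$, and consider normal graphs over the initial slice in a smooth development. The linearization of their mean curvature $\operatorname{tr}k$ is
$$L=-\Delta_g+|k|_g^2+\mathbf{Ric}(\mathbf N,\mathbf N).$$
Its potential is positive by (5), so $L:C^{2,1/2}\to C^{0,1/2}$ is invertible. The implicit function theorem and elliptic regularity give a smooth family of graphs with $\operatorname{tr}k=-1/t$, for $t$ near $t_0$. Their normal speed at $t_0$ solves $Ln=t_0^{-2}$, so it is positive at its minimum. The graphs therefore foliate a neighbourhood of the slice. Transporting coordinates along the normals gives a solution of the form (1).

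*Global existence.* Take smooth data as in the Theorem, and an inextendible smooth solution of the form (1) on $[0,\tau_*)$. Suppose that $\tau_*<\infty$. In this argument, constants may depend on the solution and on $m$.

By Section 4, $X^{\pm1}$ is bounded and $U$ is bounded in $H^N$. Suppose $U$ is bounded in $H^m$ for some $m\ge N$. Then (27) bounds $n$ in $H^{m+2}$. Since $\lambda_a=X_a^i\partial_i\log n$, it follows that $\|U\|_{H^{m+1}}^2\le C(1+E_{m+1})$. The first inequality of (15) and Grönwall's inequality now bound $U$ in $H^{m+1}$. So $U$ is bounded in every $H^m$.

By (6) and (7), $(h,\kappa,\psi,v)$ converges in $C^\infty$, as $\tau\to\tau_*$, to CMC data with $p>0$. These equations, together with $n=(q-\Delta)^{-1}1$, determine all time derivatives from the data on a slice. Hence the local solution launched by the limiting data continues our solution smoothly. This contradiction shows that $\tau_*=\infty$.

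### 5.2 Sobolev data

We mollify the geometry and let the constraints define the fluid. At $\tau=0$, put $y=(X-\mathrm{Id},\partial X,S)$, so that $\|y\|_{H^N}\le C\delta$. In frame components, the constraints (8) have the form
$$\Phi(y):=A^i(y)\partial_iy+A(y)=(\psi^2+|v|^2,\ \psi v),\tag{29}$$
with $A^i$ and $A$ smooth. By (3), $\|\Phi(y)-\Phi(0)\|_{H^N}\le C\delta$.

Let $J$ be a mollifier at scale $r\le1$. The frame $JX$ and the symmetric trace-free matrix $JS$ define a smooth pair $(g_r,k_r)$ with $\operatorname{tr}k_r=-1$. We have
$$\Phi(Jy)-J\Phi(y)=\big(A^i(Jy)-A^i(y)\big)\partial_iJy+[A^i(y),J]\partial_iy+\big(A(Jy)-JA(y)\big).$$
Each of the three terms is at most $C\delta$ in $H^N$, uniformly in $r$.

- For the first, use (4) with $\|Jy-y\|_\infty\le Cr\delta$ and $\|\partial Jy\|_{H^N}\le C\delta/r$.
- For the second, put $b=A^i(y)$ and apply Friedrichs' lemma and (4) to
$$\partial^\alpha[b,J]\partial y=[b,J]\partial\partial^\alpha y+[\partial^\alpha,b]\partial Jy-J[\partial^\alpha,b]\partial y .$$
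- For the third, use (4).

Hence $\|\Phi(Jy)-\Phi(0)\|_{H^N}\le C\delta$. The map $(\psi,v)\mapsto(\psi^2+|v|^2,\psi v)$ is a local diffeomorphism at $(\mu,0)$. So (29), with $Jy$ in place of $y$, defines smooth $(\psi_r,v_r)$. The resulting data satisfy the constraints, satisfy (3) with $C\delta$ in place of $\delta$, and converge to the given data in $H^{N-1}$ as $r\to0$.

By Section 5.1, their solutions exist for all $\tau\ge0$ and obey the estimates of Section 4 uniformly in $r$. On compact time intervals, the array $(X,\partial X,\kappa,\psi,v,n,\partial n,\partial^2n)$ is therefore bounded in $H^N$. By induction on $j\le N$, its $j$-th time derivative is bounded in $H^{N-j}$. To see this, differentiate (7) and (10); for $n$, differentiate (9) and invert $q-\Delta$.

By Rellich and Arzelà–Ascoli, along a subsequence the metrics converge in $C^2_{\rm loc}$, and the frames and fluids converge in $C^1_{\rm loc}$. The limit is a classical solution on $(0,1]\times\mathbb T^3$ with the given data. It inherits the bounds of Section 4 by weak lower semicontinuity.

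## 6. Proof of the Theorem

**Part (d).** By (21), a causal curve satisfies
$$|dx/dt|\le n\,t^{-1/3}|F|\le(1+C\delta)\,t^{-1/3-C\delta}.\tag{30}$$
Integration gives the length bound. It also shows that $t\to0$ along every past-inextendible causal curve.

Write the tangent of a causal geodesic as $e\,(\mathbf N+t^{-1}\xi_aX_a)$, where $e=n\,dt/ds$ and $|\xi|\le1$. Its inner product with $\mathbf N$ is $-e$. Differentiate this along the geodesic, using that $\mathbf N$ has acceleration $\operatorname{grad}_g\log n$ and tangential derivative $-k$. Since $\kappa$ is positive definite, we get
$$(\log|e|)'=n(\kappa_{ab}\xi_a\xi_b+\lambda_a\xi_a)\ge-n|\lambda| .$$
By (24), $\int_0^\infty\|n\lambda\|_\infty\,d\tau\le C\delta$. Thus $|ds/dt|=n/|e|$ never exceeds $1+C\delta$ times its initial value. Integrating over $0<t\le1$ gives the affine length bound.

**Part (a).** By (30), every $\Sigma_t$ is a Cauchy hypersurface of our solution. The solution therefore embeds, as a relatively open set, in the past of $\Sigma_1$ in the maximal development.

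Suppose the embedding is not onto. Then some past-directed causal curve from $\Sigma_1$ has a first point outside the image. Approaching that point we have $t\to0$, so $\mathbf R=-2p\to-\infty$ by (6). This is impossible, so the image is the whole past of $\Sigma_1$.

In coordinates,
$$G^{-1}=F^TF,\qquad K+\tfrac13\mathrm{Id}=-F^TSF^{-T},\qquad t^2p=\tfrac12(\psi^2-|v|^2),$$
$$t^{1/3}u^i=(\psi^2-|v|^2)^{-1/2}F^i_av_a,\qquad \mathbf g(\mathbf u,\mathbf N)=-(1-|w|^2)^{-1/2}.$$
The bounds in (a) now follow from (20), (22), (24)–(26) and (28).

**Part (b).** If $f'$ is negligible, then integration to $\tau=\infty$ gives a limit $f_*$ such that $f-f_*$ is negligible and $\|f_*-f(0)\|_{H^{N-1}}\le C\delta$. By (25), this applies to $K$, $\psi^2/2$ and $\upsilon$, because
$$K'=-F^TS'F^{-T},\qquad (\psi^2/2)'=\psi\phi',\qquad \upsilon'=-\nu\det F^{-1}.$$
Call the limits $K_*$, $P_*$ and $\upsilon_*$. Since $|v|^2$ is negligible, so is $t^2p-P_*$. The two algebraic relations are the limits of $\operatorname{tr}K=-1$ and of the first constraint in (8).

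Next let $T=\exp(-2\tau(K_*+\frac13\mathrm{Id}))$, so that $g\exp(2\log t\,K_*)=GT$. Since $H^{N-1}$ is an algebra, $\|T\|_{H^{N-1}}\le Ce^{C\delta\tau}$. From $G'=2G(nK+\frac13\mathrm{Id})$ we obtain
$$(GT)'=2G\,(\nu K+K-K_*)\,T .$$
This is negligible, and the limit of $GT$ is $M_*$.

**Part (c).** We have $t|k|_g=(\operatorname{tr}K^2)^{1/2}$ and $t^2|\mathrm{Riem}(g)|_g=|\mathrm{Riem}(h)|_h$. In dimension three, $\mathrm{Riem}(h)$ is linear in $\mathrm{Ric}$, so its frame components are negligible. This proves the first two claims.

By (5), $|\mathbf{Ric}|^2=4p^2$ and $\mathbf R=-2p$. Hence
$$|\mathbf{Riem}|^2-|\mathbf W|^2=|\mathbf{Riem}-\mathbf W|^2=2|\mathbf{Ric}|^2-\tfrac13\mathbf R^2=\tfrac{20}3p^2 .$$

It remains to compute $|\mathbf{Riem}|^2$. Use the orthonormal frame $(\mathbf N,t^{-1}X_a)$. The Gauss equation, its trace combined with (5), and the Codazzi equation give
$$\begin{aligned}t^2\mathbf R_{abcd}&=\kappa_{ac}\kappa_{bd}-\kappa_{ad}\kappa_{bc}+\mathrm{Riem}(h)_{abcd},\\ t^2\mathbf R_{a0b0}&=(\kappa-\kappa^2)_{ab}+\mathrm{Ric}_{ab}-v_av_b,\\ t^2|\mathbf R_{abc0}|&=|\nabla_aS_{bc}-\nabla_bS_{ac}|.\end{aligned}$$
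By (23) and (24), $\nabla S=O_{N-1}(\rho)$, and it enters $|\mathbf{Riem}|^2$ quadratically. Therefore
$$t^4|\mathbf{Riem}|^2=2(\operatorname{tr}\kappa^2)^2-2\operatorname{tr}\kappa^4+4\operatorname{tr}\big((\kappa-\kappa^2)^2\big)+O_{N-2}(\rho^2).$$
Since $\kappa=-K$, part (b) shows that this equals $\mathcal F_*+O_{N-2}(\rho^2)$. At the FLRW values, $\mathcal F_*=\frac{20}3P_*^2=\frac{20}{27}$. This completes the proof. ∎

## 7. Data without the CMC condition

The following reduction is known [RS2]. We include a proof by the implicit function theorem, as suggested in [FU, Remark 8.1].

**Proposition.** *Suppose the data satisfy the constraints and (3), with $\delta$ small, but not necessarily $\operatorname{tr}\mathring k=-1$. Then their development contains a nearby Cauchy hypersurface with $\operatorname{tr}k=-1$ whose data satisfy (3) with $C\delta$ in place of $\delta$.*

*Proof.* We use the classical local theory in the wave-map gauge relative to FLRW [CB, FR]. Let $z$ be the difference between $(\mathbf g,\partial_{t,x}\mathbf g,V)$ and its FLRW value. It solves a quasilinear symmetric hyperbolic system on $[\frac12,\frac32]\times\mathbb T^3$. Its spacetime derivatives of order at most $N$ are bounded by $C\delta$ in $L^2$ of each slice. Those of order at most $N-2$ are therefore bounded pointwise by $C\delta$.

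Each derivative of order at most $N$ solves a linear symmetric hyperbolic system whose source is at most $C\delta$ in $L^2$. Apply the energy identity between $\{t=\frac12\}$ and a graph $\{t=f(x)\}$ with $\|f-1\|_{C^1}$ small. It shows that these derivatives are also bounded by $C\delta$ in $L^2$ of the graph.

The mean curvature $\operatorname{tr}k$ of the graph is a $C^1$ function of $(f,\mathbf g)\in C^{2,1/2}\times C^3$ with values in $C^{0,1/2}$. At $f=1$ and the FLRW metric, its derivative in $f$ is the isomorphism $L=1-\partial_i\partial_i$. So there is a graph with $\operatorname{tr}k=-1$ and $\|f-1\|_{C^{2,1/2}}\le C\delta$. Its equation has the form
$$a^{ij}(\zeta)\,\partial_i\partial_jf=b(\zeta),\qquad \zeta=(f-1,\ \partial f,\ z|_{\rm graph}),$$
with $a$ and $b$ smooth, $a(0)=\mathrm{Id}$ and $b(0)=0$.

Suppose that $\|f-1\|_{H^{m+1}}\le C\delta$ for some $1\le m\le N$; this holds for $m=1$. Expand up to $m$ derivatives of $z(f(x),x)$ by the chain rule. If at most $N-2$ derivatives fall on $z$, bound that factor pointwise and the rest in $L^2$. Otherwise only $\partial f$ and $\partial^2f$ accompany it, and we use the $L^2$ bound on the graph. Thus $\|\zeta\|_{H^m}\le C\delta$. Elliptic regularity and (4) then give $\|f-1\|_{H^{m+2}}\le C\delta$.

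By induction, $\|(\zeta,\partial^2f)\|_{H^N}\le C\delta$. The induced fields $g,\partial g,k,p,u$ are smooth functions of $(\zeta,\partial^2f)$ that take their FLRW values at $0$. So (4) finishes the proof. ∎
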